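# Exact Link between the Tsallis Index and Intermittency in a Dynamical Cascade for Turbulence and Financial Markets

Claude

*Autonomous unpublished manuscript*

PACS 02.50.Ey, 47.27.eb, 89.65.Gh

**Abstract.** – We derive the scaling laws of the hierarchical Langevin cascade that extends the $q$-Gaussian description of turbulence and markets, without the usual assumption of infinitely separated time scales. The flatness exponent is obtained exactly from $q$ and the ratio of consecutive time scales. We prove power-law scaling of every finite moment of positive order, a multifractal formula for the probability density, and the exact form of its tails. The cascade also generates a price martingale with stationary increments, for which the bound $q<7/5$ is replaced by a sharp threshold given by a theta function.

&nbsp;

Turbulent flows and speculative markets both alternate between quiet periods and violent bursts. In both, this intermittency is attributed to a cascade in which each scale drives the next smaller one [1,2]. It shows in the probability density function (PDF) of the velocity difference $v_r$ over a distance $r$, or of the price change over a lag $\tau$. The PDF is nearly Gaussian at the integral scale $L$ and develops heavier wings as the scale decreases.

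Ramos, Rodrigues Neto and Rosa [3] described these PDFs by the $q$-Gaussians of Tsallis statistics [4], whose flatness is $3(5-3q)/(7-5q)$. They postulated the law $K_r=3(r/L)^\alpha$ for the flatness, took $\alpha$ from experiment, and obtained a scale-dependent index $q<7/5$. Scaling is thus an input of their theory, and its connection with multifractality is heuristic. Beck [5] derived $q$-Gaussians from a fluctuating variance, and Gotoh and Kraichnan [6] assessed such descriptions critically.

The closest work to ours is that of Salazar and Vasconcelos [7], who made the variance the last member of a hierarchy of Langevin equations. One level gives a $q$-Gaussian, while several levels fit the data considerably better. Under the name of H-theory, this approach has been applied to both flows and markets [8-10]. Its PDFs and exponents were computed in the *adiabatic* limit, where each level is infinitely faster than its parent. To our knowledge this restriction has not been removed. Yet the Kolmogorov turnover times of consecutive octaves are in the ratio $2^{-2/3}\simeq0.63$.

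Here we treat every ratio of time scales and every noise strength. The exponents come out of the coupled dynamics, whereas in multifractal random walks [11] they are prescribed through independent multipliers. They also require no weak-noise expansion, such as those recently developed for stochastic shell models [12,13]. The four results are the flatness law (8), the moment laws (11)-(12), the PDF laws (17)-(18), and the scaling law (24) for processes with stationary increments.

The model of [7], in scale-invariant form, is the Itô system

$$
d\epsilon_k=\gamma_k(\epsilon_{k-1}-\epsilon_k)\,dt+\sqrt{2\gamma_k/\beta}\;\epsilon_k\,dW_k,\qquad \epsilon_0=1,\qquad \gamma_k=\rho^{-k}. \tag{1}
$$

The $W_k$ are independent Wiener processes, $\beta>0$ and $0<\rho<1$. The adiabatic limit is $\rho\to0$, and $\rho=1$ would give a version of the O'Connell-Yor polymer [14]. As in [7], the standardized difference at $r=2^{-N}L$ is $w=\epsilon_N^{1/2}\mathcal N$, with $\mathcal N$ an independent standard normal variable. We call its stationary PDF $P_N(w)$ and write

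$$
M_N(p)=\langle\epsilon_N^p\rangle,\qquad a=\beta+1 .
$$

Positive constants $c,C$ may change from line to line but do not depend on the level or the lag. The sign $\asymp$ denotes two-sided bounds with such constants.

The processes $X_k(u)=-\sqrt{2\gamma_k/\beta}\,W_k(-u/\gamma_k)-au/\beta$ are independent copies of a Brownian motion $X$ with drift, for which

$$
\langle e^{pX(s)}\rangle=e^{-p(a-p)s/\beta},\qquad s\ge0. \tag{2}
$$

Variation of constants gives the stationary solution $\epsilon_k(t)=Z_k(-\gamma_kt)$, where

$$
Z_0=1,\qquad Z_k(s)=\int_s^\infty e^{X_k(u)-X_k(s)}Z_{k-1}(\rho u)\,du . \tag{3}
$$

It has mean one. The stationary law is unique, because the difference of two solutions is dominated by a positive solution with $\epsilon_0=0$, whose conditional mean decays to zero.

The first level has an inverse gamma law [7]. Hence $P_1$ is the $q$-Gaussian of unit variance:

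$$
M_1(p)=\frac{\beta^p\,\Gamma(a-p)}{\Gamma(a)},\qquad P_1(w)\propto\Big(1+\frac{w^2}{2\beta}\Big)^{1/(1-q)},\qquad \beta=\frac{5-3q}{2(q-1)} . \tag{4}
$$

Thus $q\in(1,5/3)$ is a single number that characterizes one cascade step.

Iterating (3) $k$ times, we obtain

$$
Z_{k+m}(0)=\int_{[0,\infty)} Z_m(s)\,\mu_k(ds). \tag{5}
$$

The random measure $\mu_k$ is built from $X_{m+1},\dots,X_{m+k}$, so it is independent of $Z_m$. Its law does not depend on $m$, and its total mass is distributed as $\epsilon_k$.

Jensen's inequality for the normalized measure gives $M_{k+m}\le M_kM_m$ when $p\ge1$, and the reverse inequality when $p\le1$. Conditioning on $\mu_k$ also gives $M_{k+1}\ge M_k$ when $p\ge1$. For $N\ge1$, a moment of positive order is therefore finite exactly when $p<a$. By Fekete's lemma the convex function

$$
\Lambda(p)=\lim_{N\to\infty}N^{-1}\log M_N(p),\qquad 0<p<a, \tag{6}
$$

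exists and lies between $0$ and the adiabatic value $\log M_1(p)$ of [7]. For $k=m=1$ and $p\ne1$ Jensen's inequality is strict, because $\mu_1$ has a positive density and $Z_1$ is not constant. So the adiabatic formula overstates the anomaly at every such order.

Our first result links $q$ to $\alpha$. Define

$$
F(z)=\prod_{j\ge0}\frac{1-\rho^{2j+1}z}{1-\rho^{2j}z}. \tag{7}
$$

*For $1<q<7/5$, the equation $F(z_*)=\beta$ has a unique root in $(0,1)$, and the flatness at $r=2^{-N}L$ satisfies*

$$
K_r=\frac{3\beta}{(1-z_*)F'(z_*)}\Big(\frac rL\Big)^{\alpha}+O(\rho^N),\qquad \boxed{\,F(2^\alpha)=\frac{5-3q}{2(q-1)}\,},\qquad 2^\alpha=z_* . \tag{8}
$$

To prove this, let $g_{kN}$ be the convolution of the exponential densities with rates $\gamma_k,\dots,\gamma_N$. Second moments are finite since $\beta>1$. Treating the noise terms of (1) as sources, we have

$$
\epsilon_N(t)=1+\sum_{k=1}^N\sqrt{\frac{2}{\beta\gamma_k}}\int_{-\infty}^tg_{kN}(t-s)\,\epsilon_k(s)\,dW_k(s).
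$$

The Itô isometry and Parseval's identity yield the renewal equation

$$
M_N(2)=1+\frac1\beta\sum_{k=1}^Nf_{N-k}M_k(2),\qquad f_j=\frac2\pi\int_0^\infty\frac{dx}{\Pi_j(x)}, \tag{9}
$$

where $\Pi_j(x)=\prod_{i=0}^j(1+\rho^{2i}x^2)$. Integrals of this kind go back to Ramanujan [15]. We have $f_0=1$, and integrating the identity

$$
\frac{1-\rho^{2j}}{\Pi_j(x)}=\frac1{\Pi_{j-1}(x)}-\frac{\rho^{2j}}{\Pi_{j-1}(\rho x)}
$$

gives $(1-\rho^{2j})f_j=(1-\rho^{2j-1})f_{j-1}$. The series $\sum f_jz^j$ therefore satisfies $(1-z)F(z)=(1-\rho z)F(\rho^2z)$, whose iteration is (7). In particular $F$ increases from $1$ to $\infty$ on $[0,1)$.

Put $J(z)=(1-z)F(z)$. Equation (9) then gives the flatness $3M_N(2)$ at every level:

$$
\sum_{N\ge1}M_N(2)\,z^N=\frac{\beta z}{\beta(1-z)-J(z)} . \tag{10}
$$

The function $J(z)=1-\sum_{j\ge1}(f_{j-1}-f_j)z^j$ is analytic for $|z|<\rho^{-2}$ and vanishes at $1/\rho$. Since the $f_j$ decrease, $|1-J|\le1$ on the circle $|z|=1/\rho$. On that circle $|\beta-J|\le\beta<|\beta z|$, so by Rouché's theorem the denominator of (10) has exactly one zero in the closed disc. This zero is $z_*$, and its residue gives (8).

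By Gauss's product formula for the triangular-number series,

$$
F(\rho)=\frac1{J(1)}=\psi(\rho),\qquad \psi(\rho)=1+\rho+\rho^3+\rho^6+\rho^{10}+\cdots .
$$

Write $\phi(\beta)=-\log z_*$, which equals $\Lambda(2)$. From $1-z_*=J(z_*)/\beta$ we get $\phi(\beta)=1/(\beta\psi)+O(\beta^{-2})$.

The effect of finite time scales is large. For $\rho=2^{-2/3}$ one has $\psi\simeq1.95$. The value $\alpha=-0.10$ used in [3] then corresponds to $\beta\simeq8.3$, or $q\simeq1.10$. The adiabatic relation $\beta=1/(1-2^\alpha)$ would give $\beta\simeq14.9$.

Our second result concerns all orders. *Uniformly for $p$ in compact subsets of $(0,a)$,*

$$
M_N(p)\asymp e^{N\Lambda(p)}, \tag{11}
$$

*and $\Lambda$ is strictly convex on $[1,a)$. If $q<7/5$, then*

$$
\frac{p(p-1)}2\,\phi(\beta)\ \le\ \Lambda(p)\ \le\ \frac p2\,\phi\Big(\frac{\beta}{p-1}\Big)\qquad(2\le p<a), \tag{12}
$$

*and both inequalities are reversed for $1<p\le2$.*

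The main step is to show that $\mu_k$ stays localized as $k$ grows. For $U\ge0$ let $|U|_p=\langle U^p\rangle^{1/\max(1,p)}$. This functional is subadditive, and it is multiplicative over independent factors. By (2), $|e^{X(s)}|_p=e^{-\delta s}$ with $\delta>0$. We claim that

$$
U_k:=\sum_{i\ge0}e^{\delta i}\,\big|\mu_k[i,i+1)\big|_p\le C\,|\epsilon_k|_p . \tag{13}
$$

In passing from $\mu_k$ to $\mu_{k+1}$, a unit mass at $s\in[j,j+1)$ sends to $[i,i+1)$ the amount $\int e^{X(u)-X(s)}du$. Here $X$ is independent of $\mu_k$, and the integral runs over $u\ge s$ with $i\le\rho u<i+1$. The amount vanishes unless $i>\rho j-1$. Its supremum over $s$ has $|\cdot|_p\le Ce^{-\delta(i/\rho-j)}$, because $X$ has independent increments and its oscillation on a bounded interval has all exponential moments. Summing over $i$ gives

$$
U_{k+1}\le C\sum_{j\ge0}e^{\delta\rho j}\,\big|\mu_k[j,j+1)\big|_p .
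$$

We already know that $|\epsilon_{k+1}|_p\ge c_0|\epsilon_k|_p$, with $c_0=\min(1,M_1(p))$. Since $\rho<1$, we have $Ce^{\delta\rho j}\le\frac12c_0e^{\delta j}$ for all but finitely many $j$. Hence $U_{k+1}\le\frac12c_0U_k+C|\epsilon_k|_p$. Dividing by $|\epsilon_{k+1}|_p$ and starting from $U_0=1$ proves (13).

Next, let $m\ge1$, let $\Omega$ be the exponential of the oscillation of $X_m$ on $[0,1]$, and put $R=Z_m(1)+\int_0^1Z_{m-1}(\rho u)\,du$. These two variables are independent. Equation (3) gives $R/\Omega\le Z_m(0)\le\sup_{[0,1]}Z_m\le\Omega R$, so

$$
\big|\sup\nolimits_{[0,1]}Z_m\big|_p\le C|\epsilon_m|_p . \tag{14}
$$

Cutting (5) into unit intervals and using (13) and (14), we find $M_{k+m}\le CM_kM_m$.

In the other direction, (3) and (5) imply

$$
Z_{k+m}(0)\ge V_k\,Z_m(T),\qquad V_k=\mu_k[0,T)\,\inf_{0\le s\le T}e^{X_m(T)-X_m(s)}, \tag{15}
$$

where the three factors are independent. By (13) we can fix $T$ so that $|\mu_k[T,\infty)|_p\le\frac12|\epsilon_k|_p$ for every $k$. Then $\langle V_k^p\rangle\asymp M_k$, and $M_{k+m}\ge cM_kM_m$. So $\log M_N$ is additive up to a bounded error, which proves (11). All the constants used are locally uniform in $p$.

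For (12), regard the differences $u-s$ in the successive integrals (3) as independent unit exponential times. Then $\epsilon_N$ is an average, over these times, of $\exp(\mathcal G-\langle\mathcal G^2\rangle/2)$. Here $\mathcal G$ is linear in the Gaussian noise and proportional to $\beta^{-1/2}$. The Ornstein-Uhlenbeck operator with correlation $\theta$ replaces $\mathcal G$ by $\theta\mathcal G$, and hence $\beta$ by $\beta/\theta^2$.

By Nelson's theorem [16], this operator is a contraction from $L^{p_1}$ to $L^{p_2}$ when $1<p_1\le p_2$ and $\theta^2\le(p_1-1)/(p_2-1)$. It is used for polymer moments in the same way in [17]. Taking $(p_1,p_2)=(2,p)$ gives the right inequality of (12). Taking $(p_1,p_2)=(p,2)$ gives its reverse for $1<p\le2$. That reverse bound only needs $p<a$, so it holds for every $\beta>0$.

We also use the fact that $p^{-1}\log\langle e^{p\Phi}\rangle$ is convex in $p$ whenever $\Phi$ is a convex Lipschitz function of finitely many standard normal variables [18]. Restrict the exponential times to $[0,n]$, and condition on the first $n$ coordinates of the noise in an orthonormal basis. The resulting approximations of $\epsilon_N$ have convex Lipschitz logarithms and converge in every $L^p$ with $p<a$. Therefore $\Lambda(p)/p$ is convex. Comparing it with the line through its values $0$ at $p=1$ and $\phi(\beta)/2$ at $p=2$ gives the remaining inequalities.

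Finally, $\Lambda(p)/p$ is positive just above $p=1$ by the hypercontractive bound. Being convex, it increases strictly on $[1,a)$. So does the right derivative $\Lambda'=\Lambda/p+p(\Lambda/p)'$, which proves strict convexity.

If $\langle v_r^2\rangle\propto r^{\zeta_2}$, the absolute structure functions thus have the exponents $\zeta_n=n\zeta_2/2-\Lambda(n/2)/\log2$ for $0<n<2a$. The two bounds in (12) merge as $q\to1$, and for each fixed $p>1$ they give

$$
\Lambda(p)=\frac{p(p-1)}{2\beta\,\psi(\rho)}+O(\beta^{-2}). \tag{16}
$$

These are the lognormal exponents found in [7], with the intermittency coefficient divided by $\psi(\rho)$.

Our third result describes the PDF itself. *At each level $N\ge1$, as $|w|\to\infty$,*

$$
P_N(w)\sim P_1(w)\,\frac{(2\kappa\log|w|)^{N-1}}{(N-1)!},\qquad \kappa=\frac{\beta^{a}}{\Gamma(a)\,(1+\rho)^{\beta}} . \tag{17}
$$

*Deep in the cascade, at $w=e^{Nh/2}$ with any $h>\Lambda'(0+)$,*

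$$
\lim_{N\to\infty}\frac1N\log\big[wP_N(w)\big]=-I(h),\qquad I(h)=\max_{0<p<a}\,[\,ph-\Lambda(p)\,]. \tag{18}
$$

Thus the $q$-Gaussian tail exponent is the same at all scales, although the flatness changes. The adiabatic tail corresponds to $\rho=0$ in (17), and is too large by the factor $(1+\rho)^{\beta(N-1)}$. Logarithmic corrections of this type are known for two-dimensional triangular recursions [19].

For the proof, apply Itô's formula to a function of $\epsilon_N$ with derivative $x^\beta\chi(x)$, where $\chi$ is smooth and compactly supported in $(0,\infty)$. Stationarity gives

$$
\langle\epsilon_N^{a+1}\chi'(\epsilon_N)\rangle=-\beta\langle\epsilon_{N-1}\epsilon_N^\beta\chi(\epsilon_N)\rangle .
$$

Hence $\epsilon_N$ has the density $x^{-a-1}G_N(x)$, where $G_N(x)=\beta\langle\epsilon_{N-1}\epsilon_N^\beta\mathbf 1_{\epsilon_N\le x}\rangle$ is nondecreasing. Integrability at zero excludes an additive constant in $G_N$. It follows that

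$$
P_N(w)=\frac{2^a}{\sqrt\pi\,|w|^{2a+1}}\int_0^\infty u^{a-1/2}e^{-u}\,G_N\Big(\frac{w^2}{2u}\Big)du, \tag{19}
$$

$$
(a-p)\frac{M_N(p)}{M_{N-1}(p)}=\beta Q,\qquad Q=\frac{\langle Z_{N-1}(0)Z_N(0)^{p-1}\rangle}{M_{N-1}(p)} . \tag{20}
$$

We show that $\beta Q\to\kappa$ as $p\uparrow a$, uniformly in $N\ge2$. Write $X=X_N$ and $X'=X_{N-1}$. Cut the integral defining $Z_N(0)$ at an integer $T$, and replace $Z_{N-1}(s)$ on $[0,\rho T]$ by its lower bound $e^{X'(\rho T)-X'(s)}Z_{N-1}(\rho T)$. This gives

$$
Q\ge Q_T(p)=\Big\langle e^{pX'(\rho T)}\Big(\int_0^Te^{X(u)-X'(\rho u)}du\Big)^{p-1}\Big\rangle ,
$$

where $Q_T$ is continuous in $p$ and independent of $N$.

At $p=a$, the factor $e^{aX'(\rho T)}$ is a Girsanov density that reverses the drift of $X'$. Under it, $X(u)-X'(\rho u)$ has the law of $X((1+\rho)u)$. Therefore $Q_T(a)\uparrow(1+\rho)^{-\beta}M_1(\beta)=\kappa/\beta$ as $T\to\infty$, which proves the lower bound. Together with (4), it also shows that $M_k/M_{k-1}\to\infty$ as $p\uparrow a$, uniformly in $k\ge1$.

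For the upper bound we estimate the two errors. By (2) and Minkowski's inequality, the replacement changes $Z_{N-1}(s)$ in $L^p$ by at most $T|\epsilon_{N-2}|_p=o(|\epsilon_{N-1}|_p)$. At fixed $T$, Hölder's inequality shows that its effect on $Q$ vanishes uniformly as $p\uparrow a$.

To control the cut, let $A_i$ be the part of the integral for $Z_N(0)$ over $[i,i+1]$. Independence, Hölder's inequality and (2) give, for $p-1\ge\beta/2$,

$$
\frac{\langle Z_{N-1}(0)A_i^{p-1}\rangle}{M_{N-1}(p)}\le\Big\langle\sup_{[i,i+1]}e^{(p-1)X}\Big\rangle\le Ce^{-i/2}.
$$

The left side, raised to the power $1/\max(1,p-1)$, is a subadditive functional of $A_i$. The parts with $i\ge T$ are thus uniformly negligible as $T\to\infty$. This proves the claim, and so, as $p\uparrow a$,

$$
M_N(p)\sim\frac{\beta^a}{\Gamma(a)}\frac{\kappa^{N-1}}{(a-p)^N},\qquad \Lambda(p)=\log\frac{\kappa}{a-p}+o(1). \tag{21}
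$$

Now $M_N(p)=\int_0^\infty e^{-(a-p)y}G_N(e^y)\,dy+O(1)$. By Karamata's theorem [20], a monotone function whose Laplace transform behaves as $Cs^{-N}$ at zero behaves as $Cy^{N-1}/(N-1)!$ at infinity. Applying this to $G_N(e^y)$ and using dominated convergence in (19) proves (17).

For (18), note that $\Lambda(0+)=0$ and, by (21), $\Lambda(a-)=\infty$. The maximum defining $I$ is therefore interior, and $I$ is continuous and strictly increasing for $h>\Lambda'(0+)$. Let $S_N(w)=2\int_w^\infty P_N$. Markov's inequality and (11) give $S_N(e^{Nh/2})\le Ce^{-NI(h)}$.

Conversely, fix $k$. By (15), $\epsilon_N$ stochastically dominates the product of $\lfloor(N-1)/k\rfloor$ independent copies of $V_k$ and one independent $\epsilon_m$ with $1\le m\le k$. We have $\log\langle V_k^p\rangle=k\Lambda(p)+O(1)$ on compact subsets of $(0,a)$. For large $k$, concavity then gives

$$
\sup_{p\in\mathbb R}\,\big[pkh-\log\langle V_k^p\rangle\big]\le kI(h)+C .
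$$

Cramér's theorem for sums of copies of $\log V_k$ [21] yields $\liminf N^{-1}\log S_N(e^{Nh/2})\ge-I(h)-C/k$. Since $k$ is arbitrary, $S_N(e^{Nh/2})=e^{-NI(h)+o(N)}$.

By (19), $w^{2a+1}P_N(w)$ is nondecreasing for $w>0$. For $0<w'<w$ this implies

$$
(w'/w)^{2a}\,[S_N(w')-S_N(w)]\le wP_N(w)/a\le S_N(w).
$$

Taking $w'=e^{Nh'/2}$, then $N\to\infty$, then $h'\uparrow h$, proves (18).

So far each scale has had its own random variable $w$. A market model needs a single process that produces the changes at all lags. Our fourth result supplies it. Put $\ell=\log(1/\rho)$ and $\Theta_k(t)=\int_0^t\epsilon_k(s)\,ds$, and consider the condition

$$
1<p<a,\qquad \Lambda(p)<(p-1)\,\ell . \tag{22}
$$

It is the analogue of the Kahane-Peyrière condition for independent multipliers [22].

*Suppose that (22) holds for some $p_0$. Then the limit*

$$
\Theta(t)=\lim_{k\to\infty}\Theta_k(t) \tag{23}
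$$

*exists in $L^{p_0}$ and defines a continuous nondecreasing process with stationary increments and mean $t$. If $0<p\le1$, or if $p$ satisfies (22), then*

$$
\langle\Theta(\tau)^p\rangle\asymp\tau^{\,p-\Lambda(p)/\ell}\qquad(0<\tau\le1). \tag{24}
$$

*All other moments of positive order are infinite.*

Let $p$ satisfy (22), and let $\rho^{N+1}<\tau\le\rho^N$. For $k>N$ put $d_k=(\tau\gamma_k^{1-p}M_k)^{1/p}$, and let $\bar d=\rho^N|\epsilon_N|_p$. By (11) and (22), $d_k\le C\bar d\,e^{-c(k-N)}$. Integrating (1) gives

$$
\Theta_k(\tau)-\Theta_{k-1}(\tau)=\frac{\epsilon_k(0)-\epsilon_k(\tau)}{\gamma_k}+\sqrt{\frac2{\beta\gamma_k}}\int_0^\tau\epsilon_k\,dW_k . \tag{25}
$$

The first term has $L^p$ norm at most $2d_k$, because $\tau\gamma_k\ge1$. The second is a true martingale by (14).

If $p\le2$, divide $[0,\tau]$ into at most $2\tau\gamma_k$ intervals of length at most $1/\gamma_k$. On each of them, (25) itself bounds the norm of the martingale increment by $4|\epsilon_k|_p/\gamma_k$. Burkholder's inequality then bounds the norm of the whole martingale by $Cd_k$.

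If $p>2$, combine the Burkholder-Davis-Gundy inequality with Hölder's inequality in the form

$$
\int_0^\tau\epsilon_k^2\le\Theta_k(\tau)^{\frac{p-2}{p-1}}\Big(\int_0^\tau\epsilon_k^p\Big)^{\frac1{p-1}}.
$$

The norm is then at most $Cb_k^\sigma d_k^{1-\sigma}$, where $b_k=|\Theta_k(\tau)|_p$ and $\sigma=(p-2)/(2p-2)$. Setting $\sigma=0$ for $p\le2$ covers both cases.

Since $b_N\le\bar d$, summing (25) shows that the finite number $b=\max_{N\le k\le K}b_k$ obeys $b\le C(\bar d+b^\sigma\bar d^{\,1-\sigma})$. Hence $b\le C\bar d$ for every $K$, and the differences (25) are summable in $L^p$. This proves the convergence and the upper bound in (24). Convergence for $t>1$ follows by additivity. The exponent in (24) exceeds one at $p_0$, so Kolmogorov's criterion gives continuity.

For $p\le1$, condition on $W_1,\dots,W_N$. By (3), the conditional mean of $\epsilon_k(t)$ is the average of $\epsilon_N(t-S)$ over a sum $S$ of independent exponential times with rates $\gamma_{N+1},\dots,\gamma_k$. Since $\langle e^{\gamma_NS}\rangle\le\prod_{j\ge1}(1-\rho^j)^{-1}$, the conditional mean of $\Theta(\tau)$ is at most $C\int_{-\infty}^{\rho^N}e^{\gamma_Ns}\epsilon_N(s)\,ds$. Cut this integral into intervals of length $\rho^N$. Jensen's inequality and (14) give $\langle\Theta(\tau)^p\rangle\le C\rho^{Np}M_N(p)$, as required.

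For the lower bound, take $N\ge1$. Let $\eta_k$ solve (1) for $t\ge0$, with $\eta_{N-1}\equiv0$, $\eta_N(0)=1$ and $\eta_k(0)=0$ for $k>N$. Linearity and positivity give

$$
\Theta_{N+j}(\rho^N)\ge\rho^N\epsilon_N(0)\,D_j,\qquad D_j=\gamma_N\int_0^{\rho^N}\eta_{N+j}(t)\,dt .
$$

The variable $D_j$ is independent of $\epsilon_N(0)$, and by scaling its law does not depend on $N$. The inequality just written shows that $D_j$ is bounded in $L^{p_0}$. Its mean is the probability that $\sum_{i=0}^j\rho^iT_i\le1$, for independent unit exponentials $T_i$, and this is bounded away from zero.

The Paley-Zygmund inequality now gives $\mathrm{Prob}(D_j\ge c)\ge c$ for all $j$. Letting $j\to\infty$, we get

$$
\mathrm{Prob}\big(\Theta(\rho^N)\ge c\rho^Nx\big)\ge c\,\mathrm{Prob}(\epsilon_N\ge x)\qquad(x>0). \tag{26}
$$

With (11) and the monotonicity of $\Theta$, this completes (24). It also shows that the moments with $p\ge a$ diverge.

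Suppose finally that $1<p<a$ violates (22). Sum the $p$-th powers of the increments of $\Theta$ over consecutive intervals of length $\rho^N$ in $[0,1]$. By (26) and (11), the mean of this sum is bounded away from zero. By continuity the sum tends to zero, and it is dominated by $\Theta(1)^p$. Therefore $\langle\Theta(1)^p\rangle=\infty$. Stationarity of the increments extends the divergence to every lag.

Following the time-change construction of [23], let $Y(t)=B_H(\Theta(t))$, where $B_H$ is an independent fractional Brownian motion. This process has stationary increments. By (24), its finite absolute structure functions have the exponents

$$
\xi_n=nH-\Lambda(nH)/\ell . \tag{27}
$$

The choice $H=1/3$ gives a velocity signal with $\xi_3=1$. The choice $H=1/2$ gives a continuous price martingale. At $p=2$, condition (22) reads $z_*>\rho$, that is, $\beta>F(\rho)=\psi(\rho)$. Consequently the construction yields price changes of finite flatness if and only if

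$$
q<\frac{2\psi(\rho)+5}{2\psi(\rho)+3}. \tag{28}
$$

In that case $K_\tau\asymp\tau^\alpha$ at all lags $\tau\le1$, where $\alpha\in(-1,0)$ solves $F(\rho^{-\alpha})=\beta$. The bound $7/5$ of [3] is recovered from (28) as $\rho\to0$.

In conclusion, the flatness law postulated in [3] follows, with an explicit amplitude and correction, from a dynamical cascade whose elementary step is $q$-Gaussian. Equation (8) fixes its exponent in terms of $q$ and the ratio of time scales. The same two numbers determine the other moment exponents and the tails, so the adiabatic assumption of [7] is not needed for these quantities. The results concern model (1), whose PDFs are symmetric. We have not derived the model from the Navier-Stokes equations or fitted it to data, and a closed form for $\Lambda(p)$ at general $p$ remains open.
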